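\documentclass[11pt]{article}
\usepackage[a4paper,left=25mm,top=20mm,right=20mm,bottom=20mm]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Aho}{\mathcal{A}_R}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Complexity of Counting, Sampling and Summarizing\\ the Supertrees of a Consistent Triple Set}
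\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A consistent set $R$ of rooted triples on $n$ leaves is usually displayed by many binary trees. The closure $\cl(R)$, which records what all of these trees have in common, can be computed in polynomial time. Computing their number $N(R)$ has been known to be \#P-complete since 2004, which left open whether they can be approximately counted or sampled. We answer both questions in the negative and determine the limits of approximation. If $b(n)$ is the number of all rooted binary trees on $n$ leaves, then it is NP-hard to distinguish $N(R)\ge b(n)^{1-\eps}$ from $N(R)\le b(n)^{\eps}$. Unless $\mathrm{NP}=\mathrm{RP}$, no efficient sampler comes within total variation distance $1-1/\mathrm{poly}(n)$ of the uniform distribution. It is also NP-hard to tell whether a given triple or cluster occurs in almost all or in almost none of the trees, so that their majority-rule consensus is intractable. On the positive side, we approximate $\log N(R)$ within a factor $\Oh(n^{2/3}\log n)$, and we prove that the exponent $2/3$ is optimal unless $\mathrm{P}=\mathrm{NP}$. For $t$ binary input trees, exact counting and sampling take $n^{\Oh(t)}$ time, and under the Exponential Time Hypothesis this cannot be improved even for approximate counting. These results apply in particular to terraces in phylogenetic tree space.
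\end{abstract}

\sloppy

\section{Introduction}

Large phylogenies are commonly assembled from data that cover only overlapping subsets of the taxa. In the rooted setting such data can be expressed as a set $R$ of triples, that is, binary trees on three leaves. If $R$ is \emph{consistent}, then the algorithm \texttt{BUILD} finds a supertree for $R$ in polynomial time \cite{ASSU}. This supertree is seldom unique, and so one has to ask which of its features are supported by the data. The classical answer is the \emph{closure} $\cl(R)$, the set of triples displayed by every supertree. Bryant and Steel \cite{BS} computed it in polynomial time. Hellmuth and Seemann \cite{HS} gave a faster method and proved that the minimal subsets of $R$ with closure $\cl(R)$ are the bases of a matroid.

A single exceptional supertree is enough to remove a triple from the closure. Hence, one would also like to know how many supertrees there are, what a typical one looks like, and which triples and clusters occur in most of them. These questions became practical with the discovery of \emph{terraces} by Sanderson, McMahon and Steel \cite{SMS}. If each locus of an alignment is scored separately on the taxa for which it is available, then all binary trees with the same restrictions to these taxon sets have the same score. Once a root is fixed, such a terrace is precisely the set $\B(R)$ of binary supertrees of a consistent triple set. Terraces can be very large, they affect bootstrap and Bayesian support values \cite{SMSZS}, and software for counting and listing their trees has been developed \cite{Biczok,Gentrius}.

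The supertrees of $R$ can be enumerated with the methods of Constantinescu and Sankoff \cite{CS} and of Ng and Wormald \cite{NW}. Bordewich, Semple and Talbot \cite{BST} proved that counting supertrees exactly is \#P-complete. To our knowledge, it has remained open since then whether $N(R)=|\B(R)|$ can be approximated and whether $\B(R)$ can be sampled almost uniformly. There were reasons for hope. The set $\B(R)$ is connected under nearest neighbor interchanges \cite{Bordewich}, and the similar problem of counting linear extensions of a partial order is \#P-complete \cite{BW} but has a fully polynomial randomized approximation scheme (FPRAS) \cite{DFK,KK}.

In this contribution, we show that supertrees behave very differently. Let $n$ be the number of leaves and $b(n)$ the number of all rooted binary trees on them. We prove that the trivial bounds $1\le N(R)\le b(n)$ are essentially all that can be guaranteed in polynomial time: it is NP-hard to distinguish $N(R)\ge b(n)^{1-\eps}$ from $N(R)\le b(n)^\eps$ (Theorem~\ref{thm:count}). Even very crude sampling is intractable (Theorem~\ref{thm:sample}). Moreover, although it is easy to decide whether a triple or a cluster occurs in all trees of $\B(R)$, it is NP-hard to distinguish a fraction $1-2^{-\Omega(n)}$ of the trees from a fraction $2^{-\Omega(n)}$ (Theorem~\ref{thm:support}). Thus, among the consensus rules defined by a fixed positive threshold, only the strict one is tractable.

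Nevertheless, something can be said about the \emph{entropy} $H(R)=\log_2N(R)$, the number of bits that $R$ leaves undetermined. We compute in polynomial time a number $h$ with $h\le H(R)= \Oh(h^3\log n)$. This gives the approximation ratio $\Oh(n^{2/3}\log n)$, whereas the ratio $n^{2/3-\eps}$ is NP-hard (Theorem~\ref{thm:entropy}). Finally, a terrace with $t$ loci can be counted and sampled exactly in $n^{\Oh(t)}$ time, and under the Exponential Time Hypothesis (ETH) no $f(t)\,n^{o(t)}$-time algorithm achieves even the ratio $2^{n^{1-\eps}}$ (Theorem~\ref{thm:loci}).

Several earlier ideas enter the proofs. Making optimal solutions dominate a count is a technique that goes back to \cite{JVV}. The encoding of a graph in Section~\ref{sec:count} enlarges the one that Jansson, Lemence and Lingas \cite{JLL} used for minimally resolved supertrees, and the resulting count is related to minimum entropy colorings \cite{CFJ}. The hull in Section~\ref{sec:entropy} extends to arbitrary leaf sets a pruning procedure that \cite{HS} applies to three leaves. Dynamic programming over tuples of vertices of the input trees is known from agreement supertrees \cite{GB}. The use of shifted and repeated sequences in Section~\ref{sec:loci} is inspired by \cite{BFN}.

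The paper proceeds as follows. Section~\ref{sec:prelim} fixes the notation and states the results that we quote. Section~\ref{sec:count} treats approximate counting, and Section~\ref{sec:sample} treats sampling and consensus. In Section~\ref{sec:entropy} we characterize the trees that extend to a supertree and derive the bounds for the entropy. Section~\ref{sec:further} deals with few input trees, representative sets, non-binary trees and quartets. Open problems are collected in Section~\ref{sec:end}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are taken to base $2$. All trees are rooted, their leaves are labeled, and every inner vertex $v$ has $c(v)\ge2$ children. A tree is \emph{binary} if always $c(v)=2$. The set $C(v)$ of leaves below a vertex $v$ is a \emph{cluster}. For a non-empty set $X$ of leaves of $T$, we write $C_T(X)$ for the smallest cluster containing $X$. Note that for every $x\in X$ there is an $x'\in X$ with $C_T(X)=C_T(\{x,x'\})$. The \emph{restriction} $T|X$ is the tree whose clusters are the non-empty intersections of $X$ with clusters of $T$.

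A new leaf can be inserted into a binary tree with at most $n$ leaves in fewer than $2n$ ways. The number of binary trees on $n$ leaves is $b(n)=1\cdot3\cdots(2n-3)$, with $b(1)=1$, and so $(n-1)!\le b(n)\le(2n)^n$. The \emph{excess} of a tree is $\ex(T)=\sum_v(c(v)-2)$, summed over the inner vertices. Every binary refinement of $T$ has exactly $\ex(T)$ more clusters than $T$. If $T$ has $n$ leaves, then the number $\prod_vb(c(v))$ of its binary refinements satisfies
\begin{equation}\label{eq:refine}
3^{\ex(T)}\le\prod\nolimits_v b(c(v))\le(2n)^{\ex(T)}.
\end{equation}

A tree \emph{displays} the triple $ab|c$ if it has a cluster that contains $a$ and $b$ but not $c$. In this case, \emph{every cluster that contains $c$ and one of $a,b$ also contains the other}. We use this observation throughout. The set of triples displayed by $T$ is $\R(T)$. For a triple set $R$ we let $L_R$ be its set of leaves and put $n=|L_R|$. The set $\spa(R)$ consists of all trees on $L_R$ that display $R$, and $R$ is \emph{consistent} if $\spa(R)\neq\emptyset$.

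\begin{definition}
Let $R$ be a consistent triple set. We denote by $\B(R)$ the set of binary trees in $\spa(R)$ and put $N(R)=|\B(R)|$ and $H(R)=\log N(R)$. The \emph{support} of a triple is the fraction of trees in $\B(R)$ that display it. The \emph{support} of a set $X\subseteq L_R$ is the fraction of trees in $\B(R)$ that have $X$ as a cluster.
\end{definition}

The closure $\cl(R)$ is the set of triples of support $1$. The \emph{majority-rule consensus} of $\B(R)$ is the tree whose clusters are the sets of support greater than $1/2$.

For $Y\subseteq L_R$, the \emph{Ahograph} $[R,Y]$ has vertex set $Y$ and an edge $ab$ for each triple $ab|c\in R$ with $a,b,c\in Y$. It grows monotonically with $R$ and $Y$. If $T\in\B(R)$ and $|Y|\ge2$, then each of the two clusters below the root of $T|Y$ is a union of connected components of $[R,Y]$.

\begin{theorem}[\cite{ASSU,BS}]\label{thm:aho}
A triple set $R$ is consistent if and only if $[R,Y]$ is disconnected for all $Y\subseteq L_R$ with $|Y|\ge2$. In this case, \texttt{BUILD} computes in polynomial time a tree $\Aho\in\spa(R)$ in which the clusters of the children of each inner vertex $v$ are the connected components of $[R,C(v)]$.
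\end{theorem}

An algorithm approximates a quantity $F$ with \emph{ratio} $\rho$ if it returns a number $x$ with $x\le F\le\rho x$. We write $\alpha(G)$ and $\chi(G)$ for the independence number and the chromatic number of a graph $G$. Our lower bounds start from the following known results.

\begin{theorem}\label{thm:known}
Let $k$ denote the number of vertices of the input graph $G$.
\begin{enumerate}
\item For every $\delta\in(0,1/2)$ it is NP-hard to distinguish $\chi(G)\le k^\delta$ from $\alpha(G)\le k^\delta$ \cite{FK,Zuckerman}.
\item There is a constant $\gamma>0$ such that, given $G$ and an integer $1\le\beta\le k$, it is NP-hard to distinguish $\alpha(G)\ge\beta+\gamma k$ from $\alpha(G)\le\beta-\gamma k$ \cite{ALMSS}.
\item Under ETH, there is no computable function $f$ for which the existence of a clique of size $t$ in $G$ can be decided in $f(t)\,k^{o(t)}$ time \cite{CHKX}.
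\end{enumerate}
\end{theorem}

The first item is the gap established by Feige and Kilian and derandomized by Zuckerman. Their proofs bound the fractional chromatic number, which differs from $\chi(G)$ by a factor $\Oh(\log k)$. Note that $\chi(G)\le k^\delta$ implies $\alpha(G)\ge k^{1-\delta}$.

\section{The Number of Supertrees}\label{sec:count}

Two sets of leaves contribute many supertrees if they may be intermingled, and few if they must be kept apart. Triples allow us to prescribe for each pair of sets whether they must be kept apart.

\begin{definition}
Let $G=(V,E)$ be a graph with $k$ vertices, none of them isolated, and let $M\ge2$. Choose disjoint sets $X_v$, $v\in V$, of $M$ leaves each. The set $R_{G,M}$ consists of all triples $xx'|y$ such that $x,x'\in X_u$ and $y\in X_v$ for adjacent vertices $u$ and $v$.
\end{definition}

\begin{lemma}\label{lem:color}
The set $R_{G,M}$ is consistent, has $n=kM$ leaves, and satisfies
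\[\frac{n!}{(2\chi(G))^n}\le N(R_{G,M})\le n^k\,\big(4M\alpha(G)\big)^n.\]
\end{lemma}
\begin{proof}
Take a proper coloring with $\chi=\chi(G)$ colors. For each color $i$, form the union of the sets $X_v$ of this color and let $n_i$ be its size. Every binary tree that has these unions as clusters displays $R_{G,M}$. The number of such trees is at least
\[\prod_i b(n_i)\ge\prod_i\frac{n_i!}{2^{n_i}}\ge\frac{n!}{2^n\chi^n},\]
since a multinomial coefficient with $\chi$ parts is at most $\chi^n$.

For the upper bound, fix a drawing of each $T\in\B(R_{G,M})$ in the plane. There are at most $4^n$ possibilities for the unlabeled plane tree. There are at most $n^k$ possibilities for the inner vertices $\rho_v$, $v\in V$, defined by $C(\rho_v)=C_T(X_v)$. If $u$ and $v$ are adjacent, then $C_T(X_u)$ misses $X_v$ and $C_T(X_v)$ misses $X_u$. Hence, for each leaf of the plane tree, the vertices $v$ for which $\rho_v$ lies above this leaf form an independent set. The label of the leaf belongs to one of the corresponding sets $X_v$. Thus, each leaf has at most $M\alpha(G)$ possible labels.
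\end{proof}

\begin{theorem}\label{thm:count}
For every $\eps\in(0,1/2)$ it is NP-hard to distinguish consistent triple sets with $N(R)\ge b(n)^{1-\eps}$ from those with $N(R)\le b(n)^\eps$.
\end{theorem}
\begin{proof}
Put $\delta=\eps/3$ and $M=\lceil1/\delta\rceil$, and let $G$ be an instance of Theorem~\ref{thm:known}(1). Add a vertex that is adjacent to all others. This removes isolated vertices, preserves $\alpha$ and increases $\chi$ by one. If $\chi\le k^\delta+1$, then Lemma~\ref{lem:color} gives $N(R_{G,M})\ge n^{(1-\delta-o(1))n}$. If $\alpha\le k^\delta$, then it gives $N(R_{G,M})\le n^{(2\delta+o(1))n}$, because $k\le\delta n$. The statement now follows from $b(n)=n^{(1+o(1))n}$.
\end{proof}

In particular, $N(R)$ has no FPRAS unless $\mathrm{NP}=\mathrm{RP}$. The algorithm that always returns $1$ has ratio $b(n)$, and the ratio $b(n)^{1-\eps}$ is NP-hard for every $\eps>0$.

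\section{Random Supertrees and Majority-Rule Consensus}\label{sec:sample}

We now need triple sets whose supertrees can be counted much more precisely. In the following construction, most leaves have to branch off in a prescribed order. A choice arises only when two leaves with the same time meet, and a small gadget controls which leaves can meet.

\begin{definition}\label{def:schedule}
Let $G=(V,E)$ be a graph with $k\ge2$ vertices. A \emph{schedule} $\pi$ is a sequence of pairs $(i_\tau,j_\tau)\in V\times V$, $1\le\tau\le m$, in which every vertex occurs in both coordinates. We use the \emph{core} leaves
\[Z=\{p,q\}\cup\{x_v,y_v,c_v\colon v\in V\}\]
and, for each $\tau$, two \emph{timed} leaves $a_\tau,b_\tau$ of \emph{time} $\tau$. Their \emph{anchors} are $z(a_\tau)=x_{i_\tau}$ and $z(b_\tau)=y_{j_\tau}$. Let $A_v$ consist of $x_v$ and all leaves with anchor $x_v$. Let $B_v$ consist of $y_v$ and all leaves with anchor $y_v$, and put $B=\bigcup_vB_v$. The set $R(G,\pi)$ consists of the triples
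\begin{itemize}
\item[(R1)] $e\,z(e)|f$ for all timed leaves $e,f$ such that $f$ has a smaller time than $e$;
\item[(R2)] $p\,c_v|x_v$ for all $v\in V$, and $c_u\,q|x_v$ for all ordered pairs of adjacent vertices $u,v$;
\item[(R3)] $p\,e|q$ for all $e\in B$;
\item[(R4)] $e\,y_u|y_v$ for all ordered pairs of adjacent vertices $u,v$ and all timed $e\in B_u$.
\end{itemize}
For a binary tree $T$ that displays $R(G,\pi)$, we put
\[I(T)=\{u\in V\colon x_u\in C_T(B\cup\{p\})\},\qquad J_u(T)=\{v\in V\colon x_u\in C_T(B_v)\},\]
and we call the time $\tau$ \emph{active} in $T$ if $j_\tau\in J_{i_\tau}(T)$.
\end{definition}

\begin{lemma}\label{lem:lower}
Let $I$ be a non-empty independent set of $G$, and let $\mu$ be the number of times $\tau$ with $i_\tau,j_\tau\in I$. Then $R(G,\pi)$ is consistent and $N(R(G,\pi))\ge3^\mu$.
\end{lemma}
\begin{proof}
Let $K$ be the set of all leaves outside $\bigcup_{v\notin I}A_v$, and put
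\[P=\{p\}\cup\{c_v\colon v\in I\},\qquad Q=\{q\}\cup\{c_v\colon v\notin I\},\qquad U=\bigcup_{v\in I}(A_v\cup B_v).\]
Call $U$ and the sets $A_v,B_v$ with $v\notin I$ the \emph{groups}. The groups and the sets $K$, $K\setminus Q$, $P$, $Q$ are pairwise disjoint or nested. Hence, there are binary trees that have all of them as clusters.

Any such tree displays (R2)--(R4). Indeed, $p\,c_v|x_v$ is witnessed by $P$ if $v\in I$, and by $K$ otherwise. The triple $c_u\,q|x_v$ is witnessed by $K$ if $v\notin I$. If $v\in I$, then $u\notin I$ and it is witnessed by $Q$. The triples (R3) are witnessed by $K\setminus Q$. For (R4), observe that $B_u$ and $B_v$ lie in different groups.

Inside each group, let the anchors form a cluster, and let the timed leaves branch off the path down to this cluster in order of increasing time. Then (R1) is displayed as well. Whenever $a_\tau,b_\tau\in U$, there are three options: $a_\tau$ branches off first, $b_\tau$ branches off first, or they branch off together as the cluster $\{a_\tau,b_\tau\}$. These $\mu$ choices are independent.
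\end{proof}

The next two lemmas show that this lower bound is almost exact.

\begin{lemma}\label{lem:indep}
Let $T\in\B(R(G,\pi))$. The sets $I(T)$ and $J_u(T)$, $u\in V$, are independent in $G$. Moreover, $J_u(T)=\emptyset$ for all $u\notin I(T)$.
\end{lemma}
\begin{proof}
The cluster $K=C_T(B\cup\{p\})$ equals $C_T(\{p,e\})$ for some $e\in B$. Thus, $q\notin K$ by (R3). Assume that $x_u,x_v\in K$ for adjacent $u,v$. Then $p\,c_u|x_u$ implies $c_u\in K$, and $c_u\,q|x_v$ implies $q\in K$; a contradiction. Hence, $I(T)$ is independent.

If $v$ and $w$ are adjacent, then (R4) gives $y_w\notin C_T(B_v)$ and $y_v\notin C_T(B_w)$. These two clusters are therefore not nested, and so they cannot both contain $x_u$. The last statement follows from $C_T(B_v)\subseteq K$.
\end{proof}

\begin{lemma}\label{lem:upper}
The number of trees in $\B(R(G,\pi))$ with at most $\mu$ active times is at most $n^{\Oh(k)}3^\mu$, where the implied constant is absolute.
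\end{lemma}
\begin{proof}
Let $T\in\B(R(G,\pi))$, and let $K$ be a cluster whose earliest timed leaf has time $\tau$. By (R1),
\begin{equation}\label{eq:later}
e\in K\iff z(e)\in K\qquad\text{for every leaf $e$ of time greater than $\tau$.}
\end{equation}
Hence, $K$ is determined by $K\cap Z$, $\tau$ and $K\cap\{a_\tau,b_\tau\}$. Including the case without timed leaves, there are at most $3m+1\le2n$ possible clusters with a given intersection with $Z$. Furthermore, a cluster that misses $Z$ is a subset of some $\{a_\tau,b_\tau\}$.

Let $U$ be one of the fewer than $2|Z|$ clusters of $T|Z$. The clusters $K$ of $T$ with $K\cap Z=U$ form a path $K_0\supsetneq\dots\supsetneq K_l$. Each difference $K_{i-1}\setminus K_i$ is a cluster that misses $Z$, so its leaves have a common time. This is the earliest time in $K_{i-1}$. Otherwise, $K_{i-1}$ and $K_i$ would have the same earliest time and the same core leaves, and \eqref{eq:later} would give a contradiction. Thus, the leaves of $K_0\setminus K_l$ branch off in order of time.

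Call $\tau$ a \emph{tie} of this path if $a_\tau,b_\tau\in K_0\setminus K_l$. Given $K_0$ and $K_l$, the path and the subtrees that branch off it are determined by one of three options for each tie. Suppose that a tie $\tau$ is not the earliest time in $K_0$. Then $x_{i_\tau},y_{j_\tau}\in U$ by \eqref{eq:later}. The cluster $C_T(\{b_\tau,y_{j_\tau}\})$ is one of the $K_i$ and therefore contains $x_{i_\tau}$. Hence, $\tau$ is active. A time is a tie of at most one path, and so a tree with at most $\mu$ active times has at most $\mu+2|Z|$ ties.

We now specify $T|Z$, then the two ends of each path, which determine the ties, and finally the option at each tie. This gives the bound $b(|Z|)\,(2n)^{4|Z|}\,3^{\mu+2|Z|}$, where $|Z|=3k+2$.
\end{proof}

We can now show that a typical supertree reveals a maximum independent set.

\begin{theorem}\label{thm:sample}
Let $c>0$. Unless $\mathrm{NP}=\mathrm{RP}$, there is no randomized polynomial-time algorithm whose output, for every consistent triple set $R$, has total variation distance at most $1-n^{-c}$ from the uniform distribution on $\B(R)$.
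\end{theorem}
\begin{proof}
Given $G$, let $\pi$ list each pair $(v,v)$ exactly $k^2$ times, so that $n=\Theta(k^3)$. By Lemma~\ref{lem:lower}, there are at least $3^{\alpha(G)k^2}$ binary supertrees. By Lemma~\ref{lem:indep}, a supertree $T$ has at most $|I(T)|\,k^2$ active times. Lemma~\ref{lem:upper} therefore shows that the fraction of supertrees with $|I(T)|<\alpha(G)$ is at most $n^{\Oh(k)}3^{-k^2}$. This is less than $n^{-c}/2$ for large $k$.

An algorithm as in the statement would thus return, with probability at least $n^{-c}/2$, a tree $T$ for which $I(T)$ is a maximum independent set. Repeating it polynomially often and checking the sets obtained gives an RP algorithm for \textsc{Independent Set}.
\end{proof}

Consequently, unless $\mathrm{NP}=\mathrm{RP}$, no efficiently implementable Markov chain mixes rapidly to the uniform distribution on every $\B(R)$, whatever its moves are. Next, we let two kinds of supertrees compete with each other.

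\begin{theorem}\label{thm:support}
There is a constant $c>0$ such that the following is NP-hard: given a consistent triple set $R$ and a triple $r$, distinguish whether $r$ has support at least $1-2^{-cn}$ or at most $2^{-cn}$. The same holds for the support of a set $X\subseteq L_R$.
\end{theorem}
\begin{proof}
Let $(G,\beta)$ be an instance of Theorem~\ref{thm:known}(2), and put $\alpha=\alpha(G)$. Obtain $G'$ by adding a vertex $d$ that is adjacent to all others. The schedule $\pi$ starts with $\beta k$ copies of $(d,d)$ and continues with $k$ copies of $(v,v)$ for each vertex $v$ of $G$. Let $R$ consist of $R(G',\pi)$ and the triples
\begin{itemize}
\item[(R5)] $b_1\,y_d|e$ for $e=a_1$ and for all leaves $e\notin A_d\cup B_d$.
\end{itemize}
Note that $n=\Theta(k^2)$. We take $X=B_d$ and $r=b_1\,y_d|x_d$.

If $I$ is a maximum independent set of $G$, then all trees constructed in Lemma~\ref{lem:lower} have the cluster $B_d$ and display (R5). If $I=\{d\}$, then those in which $a_1$ branches off first display (R5). Hence, $R$ is consistent and
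\[N(R)\ge\max\{3^{\alpha k},\,3^{\beta k-1}\}.\]

Let $T\in\B(R)$. By (R1), we have $C_T(B_d)=C_T(\{b_1,y_d\})$. If this cluster is larger than $B_d$, then by (R5) it contains an element of $A_d\setminus\{a_1\}$, and by (R1) it contains $x_d$. Thus, exactly one of the following two cases occurs.
\begin{enumerate}
\item The set $X$ is a cluster and $T$ displays $r$. No time of the pair $(d,d)$ is active. By Lemma~\ref{lem:indep}, at most $\alpha k$ times are active.
\item We have $x_d\in C_T(X)$, so $X$ is not a cluster and $T$ does not display $r$. Then $d\in I(T)$, and hence $I(T)=\{d\}$. At most $\beta k$ times are active.
\end{enumerate}
We apply Lemma~\ref{lem:upper}. If $\alpha\ge\beta+\gamma k$, then the second case accounts for a fraction at most $n^{\Oh(k)}3^{-\gamma k^2}$ of $\B(R)$. If $\alpha\le\beta-\gamma k$, then the same bound holds for the first case. Finally, $n^{\Oh(k)}3^{-\gamma k^2}=2^{-\Omega(n)}$.
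\end{proof}

\begin{cor}
For every fixed $\theta\in(0,1)$, it is NP-hard to compute the set of triples of support at least $\theta$. It is NP-hard to compute the majority-rule consensus of $\B(R)$.
\end{cor}

For $\theta=1$ this set of triples is $\cl(R)$, and the problem is solvable in polynomial time \cite{BS,HS}.

\section{Approximating the Entropy}\label{sec:entropy}

Our algorithm counts the restrictions of supertrees to suitable subsets of the leaves. To this end, we first characterize the trees that occur as restrictions.

\begin{definition}
Let $R$ be consistent and $\emptyset\ne K\subseteq L_R$. We denote by $\hull(K)$ the largest set $Y$ with $K\subseteq Y\subseteq L_R$ such that every connected component of $[R,Y]$ meets $K$. A partition $\{K_1,K_2\}$ of $K$ into two non-empty sets is \emph{admissible} if no connected component of $[R,\hull(K)]$ meets both $K_1$ and $K_2$.
\end{definition}

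The set $K$ itself has the stated property, and by monotonicity of the Ahograph the property is preserved under unions. Hence, $\hull(K)$ is well defined. To compute it, start with $Y=L_R$ and repeatedly delete the components of $[R,Y]$ that miss $K$. By monotonicity again, no element of $\hull(K)$ is ever deleted. Thus, admissibility can be tested in polynomial time.

\begin{lemma}\label{lem:extend}
Let $R$ be consistent and let $S$ be a binary tree on $X\subseteq L_R$. There is a tree $T\in\B(R)$ with $T|X=S$ if and only if, for every inner vertex of $S$, the clusters of its two children form an admissible partition.
\end{lemma}
\begin{proof}
Assume that $T|X=S$, and let $K$ be a cluster of $S$ with children $K_1,K_2$. Put $Y=\hull(K)$. The two clusters below the root of $T|Y$ are unions of components of $[R,Y]$, and so both meet $K$. Their intersections with $K$ are therefore $K_1$ and $K_2$. Hence, $\{K_1,K_2\}$ is admissible.

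For the converse, put $R'=R\cup\R(S)$ and let $Y\subseteq L_R$ with $|Y|\ge2$. We show that $[R',Y]$ is disconnected. If $|Y\cap X|\le1$, then $[R',Y]=[R,Y]$ and we are done. Otherwise, let $K=C_S(Y\cap X)$, with children $K_1,K_2$. Both children meet $Y$, and each edge contributed by $\R(S)$ lies within $K_1$ or within $K_2$. If some component of $[R,Y]$ misses $K$, then it is also a component of $[R',Y]$ and differs from $Y$. If all components meet $K$, then $Y\cup K\subseteq\hull(K)$. By admissibility, no component of $[R,Y]$ meets both $K_1$ and $K_2$, and again $[R',Y]$ is disconnected.

Theorem~\ref{thm:aho} implies that $R'$ is consistent, and any $T\in\B(R')$ is as required.
\end{proof}

We call $X\subseteq L_R$ \emph{rigid} if $T|X$ is the same tree for all $T\in\B(R)$. Equivalently, $\cl(R)$ contains a triple on any three leaves of $X$.

\begin{lemma}\label{lem:dp}
Let $X_1,\dots,X_t$ be rigid sets with union $X$. The set $\{T|X\colon T\in\B(R)\}$ can be counted in $(8n)^t\,n^{\Oh(1)}$ time, and it can be sampled uniformly within the same expected time.
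\end{lemma}
\begin{proof}
Let $S_i$ be the common restriction to $X_i$, which can be read off any tree in $\B(R)$. Call a non-empty set $K\subseteq X$ a \emph{candidate} if each $K\cap X_i$ is empty or a cluster of $S_i$. Every cluster of a restriction $T|X$ is a candidate, and there are at most $(2n)^t$ candidates.

If a candidate $K$ is partitioned into candidates $K_1$ and $K_2$, then $K_1\cap X_i$ is empty, equal to $K\cap X_i$, or one of the two children of $K\cap X_i$ in $S_i$. Hence, $K$ has at most $4^t$ such partitions. Put $F(K)=1$ if $|K|=1$. Otherwise, put $F(K)=\sum F(K_1)F(K_2)$, summed over the admissible partitions of $K$ into candidates. By Lemma~\ref{lem:extend}, $F(X)$ is the required number. A uniform sample is obtained from the top down by choosing each partition with probability $F(K_1)F(K_2)/F(K)$.
\end{proof}

Rigid sets are provided by the tree $\Aho$. For each vertex with at least three children, delete the edges to all of its children. The non-empty sets of labeled leaves in the resulting components are the \emph{pieces} of $R$. They partition $L_R$.

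\begin{lemma}\label{lem:pieces}
If the lowest common ancestor of three leaves in $\Aho$ has two children, then every $T\in\B(R)$ agrees with $\Aho$ on these leaves. Every piece is rigid, and there are at most $3\ex(\Aho)+1$ pieces.
\end{lemma}
\begin{proof}
If $v$ has two children, then $[R,C(v)]$ has two components, and they must be the clusters below the root of $T|C(v)$. This proves the first statement, which applies to any three leaves of a piece. A vertex $v$ with $c(v)\ge3$ causes the deletion of $c(v)\le3(c(v)-2)$ edges, which gives the bound.
\end{proof}

For distinct pieces $X_i,X_j$, let $N_{ij}$ be the number of restrictions $T|(X_i\cup X_j)$ with $T\in\B(R)$. A supertree is in general not determined by its restrictions to pairs of pieces. The next lemma will show that the missing information is nevertheless controlled by the numbers $N_{ij}$. We call a cluster of $T|(X_i\cup X_j)$ a \emph{junction} if one of its two children is a subset of $X_i$ and the other is a subset of $X_j$. Distinct junctions of this tree are disjoint, since a cluster properly inside a junction meets only one of the two pieces.

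\begin{lemma}\label{lem:junction}
Let $T\in\B(R)$. If $T|(X_i\cup X_j)$ has $m\ge2$ junctions, then $N_{ij}\ge2^m$.
\end{lemma}
\begin{proof}
Put $X=X_i\cup X_j$. The two pieces belong to vertex-disjoint subtrees of $\Aho$, so one of them is a cluster of $\Aho|X$. If $T|X=\Aho|X$, then every junction contains this piece, which contradicts $m\ge2$. By Lemma~\ref{lem:pieces}, some three leaves of $X$ therefore have a lowest common ancestor $v$ in $\Aho$ with $c(v)\ge3$. A piece that meets the cluster of a child of $v$ lies inside this cluster. Thus, $X_i\subseteq Y_1$ and $X_j\subseteq Y_2$ for the clusters $Y_1,Y_2$ of two distinct children of $v$.

Let $Y=Y_1\cup Y_2$, and let $R_Y$ be the set of triples of $R$ with all leaves in $Y$. Since $Y_1$ and $Y_2$ are components of $[R,C(v)]$,
\begin{equation}\label{eq:side}
\text{every $ab|c\in R_Y$ has $a,b\in Y_1$ or $a,b\in Y_2$.}
\end{equation}
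Every binary tree $S$ on $Y$ that displays $R_Y$ extends to a tree in $\B(R)$. To see this, replace the subtrees on $Y_1$ and $Y_2$ in $\Aho$ by the single subtree $S$, and then refine. Triples with at most one leaf in $Y$ are unaffected, and triples $ab|c$ with $a,b\in Y$ and $c\notin Y$ are displayed. A triple $ab|c$ with $a,c\in Y$ and $b\notin Y$ is not displayed by $\Aho$ and so does not belong to $R$. Hence, it suffices to find $2^m$ binary trees on $Y$ that display $R_Y$ and differ on $X$.

We use the following operation. Let $S$ be a binary tree on $Y$ that displays $R_Y$. Let $K\ne Y$ be a cluster that meets both $Y_1$ and $Y_2$, and let $K'$ be the cluster of its sibling. To \emph{separate} $K$, replace the subtree $(S|K,\,S|K')$ by
\[\big(S|(K\cap Y_1),\ (S|(K\cap Y_2),\ S|K')\big).\]
The restrictions to $Y\setminus(K\cap Y_1)$ and to $Y\setminus(K\cap Y_2)$ do not change. Consider a triple $ab|c\in R_Y$ that meets both $K\cap Y_1$ and $K\cap Y_2$. The cluster $K$ contains two of its leaves and hence contains $a$ and $b$. By \eqref{eq:side}, one of the new clusters $K\cap Y_1$, $K\cap Y_2$ contains $a$ and $b$, and the other contains $c$. Thus, the new tree displays $R_Y$. Note that all clusters of $S$ that are not subsets of $K$ are retained.

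Let $J_1,\dots,J_m$ be the junctions, and let $K_l$ be the largest cluster of $T|Y$ with $K_l\cap X=J_l$. The sets $K_l$ are pairwise disjoint. Starting from $T|Y$, separate an arbitrary subfamily of them, one after another. As long as $K_l$ has not been separated, it is a cluster, and every larger cluster that contains it meets $X\setminus J_l$. This holds initially by the choice of $K_l$. It is preserved when some other $K_{l'}$ is separated, because the only new cluster that is not a subset of $K_{l'}$ contains $J_{l'}\cap X_j$.

Therefore, separating $K_l$ creates a cluster $(K_l\cap Y_2)\cup K_l'$ that meets $J_l$ and $X\setminus J_l$ but misses $J_l\cap X_i$. This cluster is retained in all later steps. Hence, $J_l$ is a cluster of the final restriction to $X$ if and only if $K_l$ was not separated. The $2^m$ subfamilies thus give distinct restrictions.
\end{proof}

\begin{lemma}\label{lem:pairs}
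If $R$ has $t\ge2$ pieces, then
\[H(R)\le(1+\log 2n)\sum_{1\le i<j\le t}(1+\log N_{ij}).\]
\end{lemma}
\begin{proof}
Let $T\in\B(R)$. Call an inner vertex \emph{visible} if some piece meets the clusters of both of its children. The clusters of the visible vertices are exactly the sets $C_T(\{a,a'\})$ for distinct $a,a'$ in a common piece $X_i$. The intersection of such a set with $X_i\cup X_j$ can be read off $T|(X_i\cup X_j)$. Hence, there are at most $\prod_{i<j}N_{ij}$ possibilities for the tree $T_0$ formed by these clusters, the singletons and $L_R$.

For an invisible inner vertex, choose a piece $X_i$ that meets one child and a piece $X_j$ that meets the other. The vertex is then the lowest common ancestor of a junction of $T|(X_i\cup X_j)$. By Lemma~\ref{lem:junction}, there are at most $\nu=\sum_{i<j}(1+\log N_{ij})$ invisible vertices. Thus, $\ex(T_0)\le\nu$, and by \eqref{eq:refine} the tree $T_0$ has at most $(2n)^\nu$ binary refinements. We obtain $N(R)\le2^\nu(2n)^\nu$.
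\end{proof}

\begin{algorithm}[tbp]
\caption{\texttt{Estimate the Entropy}}\label{alg:entropy}
\begin{algorithmic}[1]
\Require A consistent triple set $R$;
\Ensure An integer $h$ with $h\le H(R)=\Oh(h^3\log n)$;
\State Compute $\Aho$ and the pieces $X_1,\dots,X_t$;
\State $h\gets\ex(\Aho)$;
\For{all $1\le i<j\le t$}
\State Compute $N_{ij}$ with Lemma~\ref{lem:dp}, applied to the two rigid sets $X_i,X_j$;
\State $h\gets\max\{h,\lfloor\log N_{ij}\rfloor\}$;
\EndFor
\State \Return $h$;
\end{algorithmic}
\end{algorithm}

These lemmas lead to Algorithm~\ref{alg:entropy}. The triple sets of Definition~\ref{def:schedule} show that its cubic loss cannot be avoided.

\begin{theorem}\label{thm:entropy}
The following statements hold for consistent triple sets $R$.
\begin{enumerate}
\item Algorithm~\ref{alg:entropy} runs in polynomial time and returns $h$ with $h\le H(R)=\Oh(h^3\log n)$. In particular, it approximates $H(R)$ with ratio $\Oh(n^{2/3}\log n)$.
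\item For every $\eps\in(0,1/3)$ it is NP-hard to distinguish $H(R)\ge n^{1-\eps}$ from $H(R)\le n^{1/3+\eps}$. In particular, approximating $H(R)$ with ratio $n^{2/3-\eps}$ is NP-hard.
\end{enumerate}
\end{theorem}
\begin{proof}
We begin with Item~(1). The running time follows from Lemma~\ref{lem:dp}. We have $N_{ij}\le N(R)$, and $\ex(\Aho)\le H(R)$ by \eqref{eq:refine}. Hence, $h\le H(R)$. If $\Aho$ is binary, then $L_R$ is rigid and $h=H(R)=0$. Otherwise, $h\ge1$ and $2\le t\le3h+1$ by Lemma~\ref{lem:pieces}. Lemma~\ref{lem:pairs} now gives $H(R)=\Oh(h^3\log n)$. Since also $H(R)\le n\log 2n$, we obtain
\[H(R)=H(R)^{1/3}\,H(R)^{2/3}=\Oh(h\,n^{2/3}\log n).\]

For Item~(2), let $G$ be an instance of Theorem~\ref{thm:known}(1) with $\delta=\eps$. Let $\pi$ list each pair in $V\times V$ exactly $k$ times, and put $R=R(G,\pi)$. Then $n=\Theta(k^3)$. By Lemma~\ref{lem:indep}, a tree $T\in\B(R)$ has $k\sum_{u\in I(T)}|J_u(T)|\le k\,\alpha(G)^2$ active times. Lemmas~\ref{lem:lower} and~\ref{lem:upper} yield
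\[k\,\alpha(G)^2\log3\ \le\ H(R)\ \le\ k\,\alpha(G)^2\log3+\Oh(k\log k).\]
If $\alpha(G)\ge k^{1-\eps}$, then $H(R)\ge k^{3-2\eps}\ge n^{1-\eps}$ for large $k$. If $\alpha(G)\le k^\eps$, then $H(R)=\Oh(k^{1+2\eps})$, which is at most $n^{1/3+\eps}$ for large $k$. Applying this gap with $\eps/3$ in place of $\eps$ gives the last assertion.
\end{proof}

\section{Further Results}\label{sec:further}

\subsection{Terraces with Few Loci}\label{sec:loci}

In applications, $R$ is typically the union of the sets $\R(T_i)$ for $t$ binary trees $T_i$, one for each locus, and $t$ may be much smaller than $n$. The leaf set of each $T_i$ is rigid, so Lemma~\ref{lem:dp} applies with $X=L_R$. We show that the resulting exponent has the right order of growth.

A \emph{caterpillar} is a binary tree in which the leaves branch off a single path one after another. We need two simple facts about common supertrees.

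\begin{lemma}\label{lem:merge}
Two caterpillars on disjoint sets of $M$ and $M'$ leaves have at least $\binom{M+M'-1}{M}$ common binary supertrees. Two binary trees that have the same restriction to the non-empty intersection of their leaf sets have a common binary supertree.
\end{lemma}
\begin{proof}
For the first statement, keep a lowest leaf of the second caterpillar at the bottom, and interleave its other $M'-1$ leaves with the $M$ leaves of the first. For the second statement, both trees arise from the common restriction by attaching subtrees along its edges and above its root. On each edge, attach first the subtrees of one tree and then those of the other.
\end{proof}

\begin{theorem}\label{thm:loci}
Consider consistent triple sets $R$ that are given as the union of the triple sets of $t$ binary trees.
\begin{enumerate}
\item The number $N(R)$ can be computed in $(8n)^t\,n^{\Oh(1)}$ time, and $\B(R)$ can be sampled uniformly within the same expected time.
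\item Let $\eps\in(0,1)$. Under ETH, there is no computable function $f$ for which $N(R)$ can be approximated with ratio $2^{n^{1-\eps}}$ in $f(t)\,n^{o(t)}$ time.
\end{enumerate}
\end{theorem}
\begin{proof}
Item~(1) follows from Lemma~\ref{lem:dp}. For Item~(2), let $G$ be a graph with $k$ vertices and let $2\le t\le k$. We construct $t+2$ binary trees of size polynomial in $k$ that encode whether $G$ has a clique of size $t$. We may assume that $k$ is larger than a constant that depends on $\eps$.

Identify the vertex set with $V=\{2k^2i+i^2\colon1\le i\le k\}\subseteq[1,D]$, where $D=3k^3$. The difference of the $i$-th and the $j$-th element determines $i-j$ and $i^2-j^2$. Hence, all differences of distinct elements of $V$ are distinct. Put $\Delta_{0j}=V$ for $1\le j\le t$, and $\Delta_{ij}=\{w-v\colon v,w\text{ adjacent}\}$ for $1\le i<j\le t$. Then $G$ has a clique of size $t$ if and only if there are integers $\sigma_0=0,\sigma_1,\dots,\sigma_t$ with
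\begin{equation}\label{eq:shift}
\sigma_j-\sigma_i\in\Delta_{ij}\qquad\text{for all }0\le i<j\le t.
\end{equation}
We fix the parameters
\begin{gather*}
m=\tbinom{t+1}2,\qquad W=12D(t+1),\qquad Q=k^{\lceil30/\eps\rceil},\qquad\Lambda=mWQ,\\
M_1=k^8,\qquad M_2=k^{10},\qquad M_3=4tM_2^2.
\end{gather*}
Divide the \emph{positions} $1,\dots,\Lambda$ into $Q$ consecutive \emph{periods}, and divide each period into $m$ consecutive \emph{windows} of $W$ positions. In each period, assign one window to each pair $0\le i<j\le t$. The \emph{center} of a window is its $(W/2)$-th position.

All input trees contain a common leaf $z$. We describe each tree by listing, from the root downwards, the \emph{blocks} that branch off the path to $z$. For $0\le i\le t$, the tree $T_i$ has at each position $p=1,\dots,\Lambda$ the following blocks, in this order and on new leaves.
\begin{itemize}
\item A \emph{carrier}. For $i=0$ this is a caterpillar with $M_3$ leaves, called a \emph{host}. For $i\ge1$ it is a caterpillar with $M_2$ leaves, called a \emph{guest}.
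\item Possibly a \emph{probe}, which is a caterpillar with $M_1$ leaves. In a window with center $c$ that is assigned to the pair $j<l$, the tree $T_j$ has a probe at position $c$, and $T_l$ has probes at the positions $c+\delta$, $\delta\in\Delta_{jl}$. There are no other probes.
\item A single leaf $e_r$, called a \emph{marker}, if $p=2Dr$ with $r\equiv i\pmod{t+1}$.
\end{itemize}
The blocks of the last tree $T_*$ are the markers $e_1,e_2,\dots$ in this order. Let $R_G$ be the union of the triple sets of these $t+2$ trees. It has $n=\Oh(Qk^{27})$ leaves, and thus $\log n=\Oh(\log k)$ and $n^{1-\eps}\le Q$.

For a binary tree $T$ on all leaves, call the subtrees that branch off the path to $z$ its \emph{columns}. We have $T\in\B(R_G)$ if and only if every block is displayed within one column, and the blocks of each input tree lie in distinct columns in the given order. The resulting ordered partition of the blocks is the \emph{alignment} of $T$.

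Let $h_a$ be the number of common binary supertrees of one host and $a$ guests, and let $g$ be the number of common binary supertrees of two probes. These numbers do not depend on the edges of $G$. By Lemma~\ref{lem:merge},
\begin{equation}\label{eq:hg}
h_{a+1}\ge h_ah_1,\qquad h_1\ge(M_3/M_2)^{M_2}=(4tM_2)^{M_2},\qquad 2^{M_1-1}\le g\le(2n)^{2M_1}.
\end{equation}
Put $F=2^{QM_1/10}$. The remainder of the proof rests on three claims.

\begin{description}
\item[\emph{Claim 1:}] \emph{The set $R_G$ is consistent. If $G$ has a clique of size $t$, then $N(R_G)\ge h_t^\Lambda\, g^{mQ}/F$.}

\emph{Proof of Claim 1.} Let $\sigma_0=0$ and take any integers $\sigma_1,\dots,\sigma_t\in[0,D]$. For each integer $p$ in increasing order, consider the blocks of the trees $T_i$ at the positions $p+\sigma_i$, as far as they exist. Form one column from their carriers, then one from their probes, and then one from their markers, omitting empty columns. The marker $e_r$ is placed at some $p\in[2Dr-D,2Dr]$. Hence, the markers lie in distinct columns in the correct order, and $R_G$ is consistent.

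Now let the $\sigma_i$ satisfy \eqref{eq:shift}. At least $\Lambda-D$ columns consist of a host and $t$ guests, and each of the $mQ$ windows contributes a column with two probes. Thus, $N(R_G)\ge h_t^{\Lambda-D}g^{mQ}$. Finally, $D\log h_t\le D(M_3+tM_2)\log2n=\Oh(k^{24}\log k)$, and so $h_t^D\le F$.\hfill$\diamond$

\item[\emph{Claim 2:}] \emph{In every $T\in\B(R_G)$, the positions of two carriers in the same column differ by at most $4D(t+1)$.}

\emph{Proof of Claim 2.} Consider a carrier of $T_i$ at position $p$ and a carrier of $T_j$ at position $p'>p+4D(t+1)$. There are $r<r'$ with $r\equiv i$ and $r'\equiv j\pmod{t+1}$ such that $p\le2Dr<2Dr'<p'$. The first carrier precedes $e_r$ in $T_i$, the marker $e_r$ precedes $e_{r'}$ in $T_*$, and $e_{r'}$ precedes the second carrier in $T_j$. Hence, the two carriers lie in different columns.\hfill$\diamond$

\item[\emph{Claim 3:}] \emph{Put $m'=m$ if $G$ has a clique of size $t$, and $m'=m-1$ otherwise. Then $N(R_G)\le h_t^\Lambda\, g^{m'Q}F$.}

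\emph{Proof of Claim 3.} Fix an alignment. Let $a_p$ be the number of guests in the column of the $p$-th host, and let $\nu$ be the number of guests in columns without a host. Since there are $t\Lambda$ guests, we have $\sum_p(t-a_p)=\nu$.

Call a position $p$, and its host, \emph{regular} if $p<\Lambda$, $a_p=a_{p+1}=t$, and no guest lies strictly between the columns of the hosts $p$ and $p+1$. At most $3\nu+1$ positions are irregular. For regular $p$, let $p+\sigma_i(p)$ be the position of the carrier of $T_i$ in the column of host $p$. The numbers $\sigma_i(p)$ are constant on every interval of regular positions.

Call a probe \emph{regular} if the carrier immediately before it in its input tree lies in the column of a regular host. Each $T_i$ has as many carriers outside these columns as there are irregular positions. Thus, at most $(t+1)(3\nu+1)$ probes are irregular. A regular probe lies strictly between the columns of a regular host $p$ and of host $p+1$, and so its column contains no carrier. By Claim~2, the position $p$ is within distance $D+4D(t+1)<W/2$ of the center of the probe's window, and hence lies in this window.

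Consequently, regular probes in a common column belong to the same window. If this window is assigned to $i<j$, then there are at most two of them. If there are two, then one is the unique probe of $T_i$ in the window, and $\sigma_j(p)-\sigma_i(p)\in\Delta_{ij}$. Each window therefore gives at most one column with two regular probes. If all positions of a period are regular and all $m$ of its windows give such a column, then \eqref{eq:shift} has a solution. It follows that at most $m'Q+3\nu+1$ columns contain two regular probes.

We count the trees with the fixed alignment, omitting at first the markers and the irregular probes. By \eqref{eq:hg}, the columns with a host allow at most $h_t^\Lambda h_1^{-\nu}$ choices. A column with $a\le t$ guests and no host allows at most $b(aM_2)\le(2tM_2)^{aM_2}$ choices. Together, the columns with carriers thus allow at most $h_t^\Lambda2^{-\nu M_2}$ choices. The other columns allow at most $g^{m'Q+3\nu+1}$ choices. Each of the at most $\Lambda+(t+1)(3\nu+1)M_1$ omitted leaves can be reinserted in at most $2n$ ways. Hence, the number of trees is at most
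\[h_t^\Lambda\,g^{m'Q}\,2^{-\nu M_2}\,(2n)^{\Lambda+(t+3)(3\nu+1)M_1}\le h_t^\Lambda\,g^{m'Q}\,(2n)^{\Lambda+(t+3)M_1},\]
where we used $M_2\ge3(t+3)M_1\log2n$. There are at most $(2t+3)\Lambda$ blocks and thus at most $n^{(2t+3)\Lambda}$ alignments. The claim follows, since $\big((2t+4)\Lambda+(t+3)M_1\big)\log2n=\Oh(Qk^7\log k)$ is at most $\log F$.\hfill$\diamond$
\end{description}

Let $G_0$ be the complete graph on $V$. If $G$ has a clique of size $t$, then Claims~1 and~3 give $N(R_{G_0})/N(R_G)\le F^2$. Otherwise, they give $N(R_{G_0})/N(R_G)\ge g^Q/F^2\ge F^7$. Approximations of both numbers with ratio $2^{n^{1-\eps}}\le2^Q\le F$ distinguish these cases. Since $n$ is bounded by a polynomial in $k$ whose degree depends only on $\eps$, the statement follows from Theorem~\ref{thm:known}(3).
\end{proof}

\subsection{Representative Sets, Non-Binary Trees and Quartets}

The set $\B(R)$ depends only on $\cl(R)$. Both $\cl(R)$ and a minimum subset of $R$ with the same closure can be computed in polynomial time \cite{HS}. Hence, Theorems~\ref{thm:count}, \ref{thm:sample}, \ref{thm:support} and~\ref{thm:entropy} remain true if the input is required to be closed, or to be a minimum representative triple set.

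One may also wish to count the non-binary supertrees.

\begin{cor}
Theorem~\ref{thm:count} holds with $|\spa(R)|$ in place of $N(R)$. Moreover, $\log|\spa(R)|$ can be approximated in polynomial time with ratio $\Oh(n^{2/3}\log^2n)$, and the ratio $n^{2/3-\eps}$ is NP-hard.
\end{cor}
\begin{proof}
Every $T\in\spa(R)$ arises from a tree in $\B(R)$ by contracting $\ex(T)$ of its $n-2$ inner edges, and $\ex(T)\le H(R)$ by \eqref{eq:refine}. Thus,
\[N(R)\le|\spa(R)|\le N(R)\cdot\min\{2^n,\,n^{H(R)}\}.\]
Now apply Theorems~\ref{thm:count} and~\ref{thm:entropy} with a smaller value of $\eps$.
\end{proof}

Finally, add an outgroup $o$ and replace each triple $ab|c$ by the quartet $ab|co$. The trees in $\B(R)$ correspond bijectively to the unrooted binary trees that display these quartets. All our lower bounds therefore carry over to quartets and to unrooted terraces. They hold even if one taxon is present at every locus and one supertree is supplied with the input.

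\section{Conclusion and Outlook}\label{sec:end}

We have studied what can be learned efficiently about the set of supertrees of a consistent triple set. Their number cannot be approximated substantially better than by the trivial bounds, they cannot be sampled, and the features shared by almost all of them cannot be recognized, under the usual complexity assumptions. This gives the closure a special position, since the features shared by all supertrees are easy to find. For the entropy, the best possible approximation ratio is $n^{2/3+o(1)}$. For terraces with $t$ loci, approximation offers no asymptotic improvement in the exponent over exact counting.

All lower bounds in this paper concern the worst case. It would be valuable to know whether terraces that arise from random patterns of missing data can be sampled efficiently, and more generally which conditions on the pattern guarantee an FPRAS. Theorem~\ref{thm:loci}(2) is about counting, and we have not determined how the complexity of the majority-rule consensus depends on the number of loci. Finally, the triple sets in Sections~\ref{sec:count} and~\ref{sec:sample} have leaves that occur in many triples. For which constants $d$ is there an FPRAS if every leaf occurs in at most $d$ triples?

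\end{document}
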